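\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\bE}{\mathbf E}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}

\title{Fluctuations of continuous $N$-particle systems at every temperature:\\ all levels, and convergence in distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the global fluctuations of continuous $N$-particle systems through their Bessel generating functions, for arbitrary sequences of inverse temperatures $\beta=2\theta$. One criterion on the Taylor coefficients is necessary and sufficient for convergence in moments, Gaussian or not, jointly at all macroscopic levels of the corners process. It contains the fixed- and high-temperature theorems of Xu, and the limiting covariance has a closed form. We also prove an analogue of L\'evy's continuity theorem: convergence in distribution of the fluctuations is equivalent to pointwise convergence of the Bessel generating function. This rests on a zero-free region for the multivariate Bessel function, of optimal order in both $N$ and $\theta$, which we obtain from the random transposition walk.
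\end{abstract}

\section{Introduction}

\subsection{Overview}

The Bessel generating function (BGF) is the Fourier transform adapted to $N$ real particles at inverse temperature $\beta=2\theta$. It turns $\beta$-addition into multiplication, and passing to a corner into setting variables to zero. One would therefore like to read the limit theorems for a particle system from its BGF, as one does with a characteristic function.

For the law of large numbers this was achieved by Benaych-Georges, Cuenca and Gorin \cite{BCG} when $N\theta$ converges, by Cuenca and Xu \cite{CX} for fixed $\theta$, and by Yao \cite{Yao} in these and the remaining regimes. For fluctuations, the closest work is that of Xu \cite{Xu}. He characterizes the single-level central limit theorem (CLT), in the sense of moments, when $\theta$ is fixed and when $N\theta\to\gamma\in(0,\infty)$. His covariance is a sum over decorated lattice paths, and he leaves the multilevel problem for future work. The approach goes back to Bufetov and Gorin \cite{BuG} for Schur generating functions. It was developed by Huang \cite{Hua} for discrete systems at fixed $\theta$, and by Gorin and Sun \cite{GS} for continuous systems at $\theta=1$. For general $\beta$, multilevel CLTs are known for particular ensembles \cite{BoG}, and for fixed $N$ with $\theta\to\infty$ \cite{GM}.

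We extend the characterization of \cite{Xu} to every temperature, to all macroscopic levels and to non-Gaussian limits, and we find the covariance in closed form. A criterion on Taylor coefficients can only detect convergence of moments, so we also give a criterion for convergence in distribution. The latter requires control of the Bessel function itself, at complex arguments and in all degrees.

\subsection{Main results}

An \emph{$N$-particle system} is a linear functional $\E$ on real symmetric polynomials in $a=(a_1,\dots,a_N)$ with $\E1=1$. This includes probability measures with finite moments and the generalized functions of \cite{Xu}. Let $B_a(x;\theta)$ be the multivariate Bessel function. The BGF is $G_N(x)=\E B_a(x;\theta)$, with $\E$ applied to each Taylor coefficient. Write
\[
\log G_N(x)=\sum_{|\la|\le N}c_\la p_\la(x)+O(\|x\|^{N+1}).
\]
Let $N\to\infty$, let $\theta=\theta_N>0$, and put
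\[
s=1+N\theta,\qquad \hbar=\frac1{Ns},\qquad \tau_N=\frac{N\theta}{s},\qquad b_N=\frac{1-\theta}{s}.
\]
Our only assumption on the temperature is that $\tau_N\to\tau\in[0,1]$. Every sequence has such a subsequence, and all results hold along subsequences. Note that $b_N\to b:=1-\tau$.

Let $a=a^{(N)},a^{(N-1)},\dots$ be the corners process with top row $a$ (Section~\ref{sec:corners}). Set
\[
M_k^{(n)}=\frac1N\sum_{i=1}^n\Big(\frac{a^{(n)}_i}{s}\Big)^k,\qquad
X_k^{(n)}=\hbar^{-1/2}\big(M_k^{(n)}-\E M_k^{(n)}\big),
\]
and drop the superscript when $n=N$. If $\la$ has $m_j$ parts equal to $j$, let $\mathsf z_\la=\prod_j j^{m_j}m_j!$. Define
\[
\kappa^N_k=\frac{k\,c_{(k)}}{s},\qquad
\kappa_\la^N=\mathsf z_\la\Big(\frac Ns\Big)^{\ell(\la)/2}c_\la\quad(\ell(\la)\ge2).
\]
We regard $\kappa_\la^N$ as a symmetric function of the parts of $\la$.

\begin{theorem}[Convergence in moments]\label{thm:mom}
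The following are equivalent.
\begin{enumerate}
\item[(a)] Each $\E M_k$ converges, and so does each joint moment of the $X_k$.
\item[(b)] For every nonempty partition $\la$, $\kappa_\la^N$ has a finite limit $\kappa_\la$.
\item[(c)] For any finite family of levels $n=n(N)$ with $n/N\to\alpha\in(0,1]$, each $\E M_k^{(n)}$ converges, and so does each joint moment of the $X^{(n)}_k$.
\end{enumerate}
The limiting moments, in (a) or in (c), obey Wick's formula if and only if $\kappa_\la=0$ whenever $\ell(\la)\ge3$.
\end{theorem}

For fixed $\theta$, the Gaussian case of (b) says that $c_{(k)}/N$ and $c_{(k,l)}$ converge and all other $c_\la$ tend to $0$. For $N\theta\to\gamma>0$, it says that $c_{(k)}$ and $Nc_{(k,l)}$ converge and all other $N^{\ell(\la)/2}c_\la$ tend to $0$. Thus Theorem~\ref{thm:mom} contains Theorems 1.3 and 1.5 of \cite{Xu}. It also covers $N\theta\to0$, $N^{-1}\ll\theta\ll1$ and $\theta\to\infty$.

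To describe the limit, introduce the formal series
\[
R(x)=\sum_{k\ge1}\kappa_kx^{k-1},\qquad
K_r(x_1,\dots,x_r)=\sum_{k_1,\dots,k_r\ge1}\kappa_{k_1,\dots,k_r}\prod_{i=1}^r\frac{x_i^{k_i}}{k_i}.
\]
For $0<\tau<1$, put $\gamma_\alpha=\tau\alpha/b$ and $\phi(x)=\exp\big(b^{-1}\int_0^xR\big)$. Let $\mathcal B$ be the linear map $x^j\mapsto(\gamma_\alpha)_j(bz)^j$, and set
\[
\langle f\rangle_{\alpha,z}=\frac{\mathcal B(f\phi)}{\mathcal B\phi}.
\]
Let $x_1(t),x_2(t)$ have sum $x_1+x_2$ and product $tx_1x_2$, and define, coefficientwise,
\begin{equation}\label{eq:Phi}
\Phi_\alpha(x_1,x_2)=\tau\int_0^1\left(\frac{\phi(x_1(t))\,\phi(x_2(t))}{\phi(x_1)\,\phi(x_2)}-1\right)\frac{t^{\gamma_\alpha-1}}{1-t}\,dt.
\end{equation}

\begin{theorem}[Limiting cumulants]\label{thm:cov}
Assume the conditions of Theorem~\ref{thm:mom}, and let $r\ge2$ and $n_i/N\to\alpha_i$. Let $\mathfrak c_{k_1,\dots,k_r}$ be the limit of the joint cumulant of $X_{k_1}^{(n_1)},\dots,X_{k_r}^{(n_r)}$. If $0<\tau<1$, then
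\begin{equation}\label{eq:cov}
\sum_{k_1,\dots,k_r\ge1}\mathfrak c_{k_1,\dots,k_r}\prod_{i=1}^r\frac{z_i^{k_i}}{k_i}
=\tau^{-r}\Big\langle K_r+\mathbf 1_{r=2}\,\Phi_{\max(\alpha_1,\alpha_2)}\Big\rangle,
\end{equation}
where $\langle\cdot\rangle_{\alpha_i,z_i}$ is applied in the variable $x_i$ for each $i$. The cases $\tau=0,1$ are the coefficientwise limits of \eqref{eq:cov}. For $\tau=1$, $\langle f\rangle_{\alpha,z}$ is the value of $f$ at the formal solution of $x=z(\alpha+xR(x))$, and
\begin{equation}\label{eq:Phi1}
\Phi_\alpha(x_1,x_2)=-\log\Big(1-\frac{x_1x_2}{\alpha}\,\frac{R(x_1)-R(x_2)}{x_1-x_2}\Big).
\end{equation}
\end{theorem}

For $\tau=1$, $r=2$ and $\alpha_1=\alpha_2=1$, this is the second-order $R$-transform formula of Collins, Mingo, \'Sniady and Speicher \cite{CMSS}. Equations \eqref{eq:Phi} and \eqref{eq:cov} give its high-temperature counterpart.

We turn to convergence in distribution. For $y\in\R^D$ and $N\ge D$, let $x(y)\in\C^N$ be the point, unique up to permutation, with
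\[
p_k(x(y))=\ii kN\sqrt\hbar\,y_k\quad(k\le D),\qquad p_k(x(y))=0\quad(D<k\le N).
\]

\begin{theorem}[Convergence in distribution]\label{thm:levy}
Suppose that the systems are probability measures, and that
\begin{equation}\label{eq:bdd}
\text{for each $k$ there is $C_k$ such that $|M_k|\le C_k$ almost surely, for all large $N$.}
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some convergent sequences $m_k^N$, the family $\big(\hbar^{-1/2}(M_k-m_k^N)\big)_{k\ge1}$ converges in finite-dimensional distributions.
\item[(b)] For some convergent sequences $\bar\kappa_k^N$ and every $D$, the functions
\[
\Xi_N(y)=\exp\Big(-\ii\hbar^{-1/2}\sum_{k\le D}\bar\kappa^N_ky_k\Big)\,G_N(x(y))
\]
converge pointwise on $\R^D$ to a function $\Xi$ that is continuous at $0$.
\end{enumerate}
The limit in (a) is Gaussian if and only if each $\Xi$ is the exponential of a polynomial of degree at most two. When (a) holds, the convergence extends jointly to all macroscopic levels.
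\end{theorem}

The limit law is given in \eqref{eq:Xi} and \eqref{eq:multi}. No moment of the fluctuations is assumed to be bounded.

\begin{remark}\rm
Condition \eqref{eq:bdd} is only a truncation. If (a) holds, then each $M_k$ converges in probability to a constant $m_k$. Hence for some $k_N\to\infty$ the event $\{|M_k-m_k|\le1\text{ for all }k\le k_N\}$ has probability tending to $1$. Conditioning on this event gives \eqref{eq:bdd} and does not change limits in distribution.
\end{remark}

Theorem~\ref{thm:levy} relies on the following non-asymptotic result.

\begin{theorem}[Zero-free region]\label{thm:zero}
Let $c=2^{-57}$. For all $N\ge1$, $\theta>0$ and $a,x\in\C^N$,
\[
\|a\|\,\|x\|<c\,(1+N\theta)\quad\Longrightarrow\quad B_a(x;\theta)\neq0 .
\]
The part of $\log B_a(x;\theta)$ of degree $d$ in $x$ has modulus at most $2c\hbar^{-1}\big(\|a\|\|x\|/(cs)\big)^d$.
\end{theorem}

We have not optimized $c$, but the order $1+N\theta$ is sharp. For $N$ even and $a=(1^{N/2},(-1)^{N/2})$, formula \eqref{eq:jack} gives $B_a(t,0,\dots,0)={}_0F_1(;\frac{N\theta+1}2;\frac{t^2}4)$, which has a zero of modulus $O(1+N\theta)$.

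At $\theta=0$ the Bessel function is a permanent, and a zero-free region follows from Barvinok's theorem \cite{Bar}. At $\theta=1$ it is the HCIZ integral. There the role of such a region was pointed out in \cite{GGN}, and nonvanishing for large $N$ is part of the main result of Novak's preprint \cite{Nov}. We know of no earlier result of this order for other $\theta$.

\subsection{Applications}

In Section~\ref{sec:app} we show that $\beta$-addition preserves the multilevel CLT at every temperature. We also prove a CLT for the corners process with a deterministic top row, and in this case we can allow $C^1$ test functions. Elsewhere the test functions are polynomials, as in \cite{Xu}. We neither use nor prove the conjecture that $\beta$-addition preserves positivity.

\subsection{Methodology}

In power-sum coordinates, the symmetric Dunkl operators become differential operators whose coefficients are polynomial in $\hbar,b_N,\tau_N$. On the fluctuation scale they reduce to first-order operators, and this gives both directions of Theorem~\ref{thm:mom}. The idea is modelled on the use of the Nazarov--Sklyanin operators \cite{NS} by Moll \cite{Moll} and Huang \cite{Hua}. Theorem~\ref{thm:cov} comes from an exact formula for $B_a(x_1,x_2,0,\dots,0)$.

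For Theorem~\ref{thm:zero} we use the radial equation of the Dunkl kernel, as de Jeu \cite{dJ} did to obtain upper bounds; see \cite{JJLW} for a recent use of reflection chains in Dunkl theory. It is a parabolic equation on $S_N$ with a complex potential. We expand the logarithm of its solution in functions of few coordinates, following an idea of Kirkwood and Thomas \cite{KT}. The estimates for this expansion degenerate when almost all coordinates are involved. We therefore stop it at $N/2$ coordinates and control the remainder in $L^2$, using the spectrum of random transpositions.

Section~\ref{sec:prelim} collects the background. Sections~\ref{sec:dunkl}, \ref{sec:cov}, \ref{sec:zero} and \ref{sec:levy} prove Theorems~\ref{thm:mom}, \ref{thm:cov}, \ref{thm:zero} and \ref{thm:levy}, in that order.

\medskip\noindent\textbf{Notation.} We write $\|x\|=\max_i|x_i|$ and $(t)_j=t(t+1)\cdots(t+j-1)$. The transposition of $i$ and $j$ is $\sigma_{ij}$, and $[\xi^j]f$ is the coefficient of $\xi^j$ in $f$.

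\section{Preliminaries}\label{sec:prelim}

\subsection{Dunkl operators and multivariate Bessel functions}

Let $\D_i=\partial_i+\theta\sum_{j\ne i}(x_i-x_j)^{-1}(1-\sigma_{ij})$ and $\mathcal P_k=\sum_i\D_i^k$. The Dunkl kernel $\mathcal E(a,x)$ is entire and satisfies
\[
\D_i\mathcal E=a_i\mathcal E,\qquad \mathcal E(a,0)=1,\qquad \mathcal E(wa,wx)=\mathcal E(a,x)\quad(w\in S_N).
\]
The Bessel function is $B_a(x)=\frac1{N!}\sum_w\mathcal E(wa,x)$, and $\mathcal P_kB_a=p_k(a)B_a$; see \cite{Ros}.

Let $P_\la$ be the monic Jack polynomials and $Q_\la$ their duals, and put $[t]_\la=\prod_i(t-(i-1)\theta)_{\la_i}$. By \cite[Section 4]{OO} and \cite[VI.10]{Mac},
\begin{equation}\label{eq:jack}
B_a(x)=\sum_{\ell(\la)\le N}\frac{Q_\la(a)P_\la(x)}{[N\theta]_\la},\qquad
\sum_\la Q_\la(a)P_\la(x)=\prod_{i,j}(1-a_ix_j)^{-\theta}.
\end{equation}
The binomial theorem for Jack polynomials states that the operator $\Lambda_t:P_\la\mapsto[t]_\la P_\la$ satisfies
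\begin{equation}\label{eq:binom}
\Lambda_t\,e^{p_1(x)}=\prod_i(1-x_i)^{-t}.
\end{equation}
By \eqref{eq:jack}, every real symmetric formal series with constant term $1$ is the BGF of a unique system.

\subsection{Corners processes}\label{sec:corners}

Given $a^{(n)}$, the row $a^{(n-1)}$ consists of the roots of $\sum_iw_i\prod_{j\ne i}(z-a^{(n)}_j)$, where $w$ is an independent Dirichlet$(\theta,\dots,\theta)$ vector. This is the Dixon--Anderson form of the corners kernel \cite[Chapter 4]{For}. The branching rule \cite{OO,Cue} reads
\begin{equation}\label{eq:branch}
\E\big[B_{a^{(n-1)}}(x_1,\dots,x_{n-1})\mid a^{(n)}\big]=B_{a^{(n)}}(x_1,\dots,x_{n-1},0).
\end{equation}
In particular the kernel maps symmetric polynomials to symmetric polynomials. Joint moments of the $M_k^{(n)}$ are therefore defined for every system.

\section{Action of Dunkl operators}\label{sec:dunkl}

\subsection{Power-sum coordinates}

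In $n\le N$ variables, put $u_j=p_j(x)/N$ for $j\ge1$, $u_0=n/N$, and $v_j=\hbar j\,\partial/\partial u_j$. Let $\Delta f(\xi)=(f(\xi)-f(0))/\xi$. On polynomials in $\xi,u_1,u_2,\dots$ define
\[
\mathcal L=b_N\partial_\xi+\tau_N\sum_{j\ge0}u_j\Delta^{j+1}+\sum_{j\ge1}\xi^{j-1}v_j .
\]
For $f$ independent of $\xi$, set $H_k^{(n)}f=\sum_{j\ge0}u_j\,[\xi^j]\mathcal L^kf$.

\begin{lemma}\label{lem:H}
If $n_1\ge\dots\ge n_r$, then
$\E\prod_{i=1}^rM^{(n_i)}_{k_i}=H^{(n_r)}_{k_r}\cdots H^{(n_1)}_{k_1}G_N\big|_{u=0}$.
\end{lemma}

\begin{proof}
For $m\ge0$,
\[
\sum_{j\ne i}\frac{x_i^m-x_j^m}{x_i-x_j}=N\sum_{j=0}^{m-1}u_jx_i^{m-1-j}-mx_i^{m-1}.
\]
With the chain rule, this shows that $s^{-1}\D_i$ acts on $f(x_i,u)$ as $\mathcal L$, with $\xi=x_i$. Summing over $i$ gives $N^{-1}s^{-k}\mathcal P_k=H_k^{(n)}$. This operator multiplies $B_{a^{(n)}}$ by $M_k^{(n)}$. By \eqref{eq:branch}, descending to a lower level amounts to setting variables to zero, which does not change an expression in $u_1,u_2,\dots$. Alternate these two operations and finally put $x=0$.
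\end{proof}

Let $d=\sum k_i$. Since $H_k^{(n)}$ lowers the degree in $x$ by $k$, we may keep only the terms of $\log G_N$ with $|\la|\le d$, and discard $u_j,v_j$ for $j>d$. Then $H_k^{(n)}$ is a noncommutative polynomial in the $u_j$ and $v_j$. It is homogeneous of degree $k$ if $\deg v_j=j=-\deg u_j$.

Let $h_k(u,v)$ be the same polynomial in commuting variables. Evaluating at $u_1=u_2=\dots=0$ and $v=\kappa=(\kappa_1,\kappa_2,\dots)$, define
\[
h_k^{N,n}(\kappa)=h_k,\qquad A^{N,n}_{kj}=\frac{\partial h_k}{\partial v_j},\qquad C^{N,n}_{kj}=j\frac{\partial h_k}{\partial u_j}.
\]
These are polynomials in $\kappa$, homogeneous of degrees $k$, $k-j$ and $k+j$. We only need them when this degree and $k$ are at most $d$, and then they do not depend on $d$. Their coefficients are polynomial in $(n/N,b_N,\tau_N)$. Write $h^\alpha,A^\alpha,C^\alpha$ for their values at the parameters $(\alpha,b,\tau)$. Thus
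\begin{equation}\label{eq:L}
h_k^\alpha(\kappa)=\alpha\,(L^k1)(0),\qquad L=b\,\partial_\xi+\tau\alpha\Delta+R(\xi).
\end{equation}
The matrix $A^\alpha$ is lower triangular, with diagonal entries $A^\alpha_{kk}=\alpha\prod_{i=1}^{k-1}(\tau\alpha+ib)>0$.

Now substitute $u_j=j\sqrt\hbar\,y_j$, so that $v_j=\sqrt\hbar\,\partial_{y_j}$. By the definition of $\kappa^N_\la$,
\begin{equation}\label{eq:W}
\log G_N=\hbar^{-1/2}\sum_j\kappa_j^Ny_j+W_N(y),\qquad
W_N=\sum_{r\ge2}\frac1{r!}\sum_{j_1,\dots,j_r}\kappa^N_{j_1,\dots,j_r}y_{j_1}\cdots y_{j_r}.
\end{equation}
Conjugation by the exponential of the linear part replaces $v_j$ by $\kappa_j^N+\sqrt\hbar\,\partial_{y_j}$. Expanding in $\sqrt\hbar$, the operator $H_k^{(n)}$ becomes
\[
h_k^{N,n}(\kappa^N)+\sqrt\hbar\,J_k^{(n)}+\hbar\,\mathcal S_k^{(n)},\qquad
J_k^{(n)}=\sum_j\big(A_{kj}^{N,n}\partial_{y_j}+C_{kj}^{N,n}y_j\big).
\]
Here $\mathcal S_k^{(n)}$ is a polynomial in $y$, $\partial_y$, the $\kappa^N_j$, and $\sqrt\hbar,n/N,b_N,\tau_N$. Put $Y_k^{(n)}=\hbar^{-1/2}\big(M_k^{(n)}-h_k^{N,n}(\kappa^N)\big)$. Lemma~\ref{lem:H} gives the exact identity
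\begin{equation}\label{eq:key}
\E\prod_{i=1}^rY^{(n_i)}_{k_i}
=\big(J^{(n_r)}_{k_r}+\sqrt\hbar\,\mathcal S^{(n_r)}_{k_r}\big)\cdots\big(J^{(n_1)}_{k_1}+\sqrt\hbar\,\mathcal S^{(n_1)}_{k_1}\big)e^{W_N}\Big|_{y=0}.
\end{equation}
The right side is a polynomial in the $\kappa_\mu^N$, homogeneous of degree $d$ if $\deg\kappa_\mu^N=|\mu|$. Since $W_N$ has no linear term, the case $r=1$ reads
\begin{equation}\label{eq:mean}
\E M_k^{(n)}=h_k^{N,n}(\kappa^N)+\hbar\,\mathcal S_k^{(n)}e^{W_N}\big|_{y=0}.
\end{equation}

\subsection{The ``if'' direction of Theorem~\ref{thm:mom}}

Assume (b). By \eqref{eq:mean}, $\E M^{(n)}_k\to h^\alpha_k(\kappa)$ and $X_k^{(n)}-Y_k^{(n)}$ is a constant of order $\sqrt\hbar$. The right side of \eqref{eq:key} converges to $J_r\cdots J_1e^W|_{y=0}$. Here $W=\lim W_N$ and $J_i=A_i\cdot\partial_y+C_i\cdot y$, where $A_i$ and $C_i$ are the rows with index $k_i$ of $A^{\alpha_i}$ and $C^{\alpha_i}$. From
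\[
e^{tJ_i}F(y)=e^{tC_i\cdot y+t^2A_i\cdot C_i/2}F(y+tA_i)
\]
we obtain
\[
\log\Big(e^{t_rJ_r}\cdots e^{t_1J_1}e^W\big|_{y=0}\Big)
=W\Big(\sum_it_iA_i\Big)+\sum_{i<j}t_it_j\,C_i\cdot A_j+\frac12\sum_it_i^2\,C_i\cdot A_i .
\]
The limiting cumulant is the coefficient of $t_1\cdots t_r$. With $\Pi^\alpha=(A^\alpha)^{-1}C^\alpha$, it equals
\begin{equation}\label{eq:cum}
\mathfrak c_{k_1,\dots,k_r}=\sum_{j_1,\dots,j_r}\Big(\kappa_{j_1,\dots,j_r}+\mathbf 1_{r=2}\,\Pi^{\max(\alpha_1,\alpha_2)}_{j_1j_2}\Big)\prod_{i=1}^rA^{\alpha_i}_{k_ij_i}.
\end{equation}
Taking $n_1=n_2$ shows that $\Pi^\alpha$ is symmetric. So \eqref{eq:cum} does not depend on the order of levels with the same limit $\alpha$. This proves (c), and (c) implies (a). Since $A^\alpha$ is triangular and invertible, \eqref{eq:cum} also proves the assertion on Wick's formula.

\subsection{The ``only if'' direction of Theorem~\ref{thm:mom}}

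Assume (a), take all levels equal to $N$, and use induction on $d\ge1$. Suppose that $\kappa^N_\mu$ converges for $|\mu|<d$. For $\la\vdash d$, let
\[
U^N_{(d)}=\E M_d,\qquad U^N_\la=\E\prod_iY_{\la_i}\quad(\ell(\la)\ge2).
\]
By \eqref{eq:mean}, $Y_k-X_k\to0$ for $k<d$. Hence every $U^N_\la$ converges.

By homogeneity, \eqref{eq:key} and \eqref{eq:mean} have the form
\[
U_\la^N=\sum_{\mu\vdash d}T^N_{\la\mu}\kappa^N_\mu+(\text{a convergent sequence}),
\]
where $T^N$ is polynomial in $(\sqrt\hbar,b_N,\tau_N)$ and so has a limit $T$. By \eqref{eq:mean}, $T_{(d),\mu}=A^1_{dd}\,\delta_{(d),\mu}$. To find $T_{\la\mu}$ for $\ell(\la),\ell(\mu)\ge2$, set $\hbar$ and all the other $\kappa$'s to zero. Then $J_k=A^1_{kk}\partial_{y_k}$, so $T_{\la\mu}=\delta_{\la\mu}\prod_iA^1_{\la_i\la_i}$. Thus $T$ is triangular and invertible, and all $\kappa^N_\mu$ with $\mu\vdash d$ converge. \qed

\begin{corollary}\label{cor:det}
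Suppose that $\E$ is evaluation at a point and that each $M_k$ converges. Then (b) holds, $\kappa_{k,l}=-\Pi^1_{kl}$, and $\kappa_\la=0$ for $\ell(\la)\ge3$.
\end{corollary}

\begin{proof}
All $X_k$ vanish. Apply Theorem~\ref{thm:mom} and \eqref{eq:cum}.
\end{proof}

\section{Covariance--cumulant formulas}\label{sec:cov}

By \eqref{eq:cum}, formula \eqref{eq:cov} follows from the two identities
\begin{equation}\label{eq:two}
\sum_kA^\alpha_{kj}\frac{z^k}k=\frac1\tau\Big\langle\frac{x^j}j\Big\rangle_{\alpha,z},\qquad
\sum_{k,l}\Pi^\alpha_{kl}\frac{x_1^kx_2^l}{kl}=\Phi_\alpha(x_1,x_2).
\end{equation}
We prove them for $0<\tau<1$ and arbitrary real $\kappa_1,\kappa_2,\dots$.

\subsection{First-order quantities}

On monomials one checks that $\mathcal B(xg)=z\,\mathcal B\big((\tau\alpha+bx\partial_x)g\big)$. Taking $g=f\phi$ and using \eqref{eq:L} with $\xi=x$, we get
\begin{equation}\label{eq:rec}
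\langle xf\rangle=z\big\langle(\tau\alpha+bx\partial_x+xR)f\big\rangle=z\langle xLf\rangle+z\tau\alpha f(0).
\end{equation}
Iterating from $f=1$ gives $\langle x\rangle=\tau z\big(\alpha+\sum_{k\ge1}h_k^\alpha z^k\big)$. Taking $g=\phi$ gives $\langle x\rangle=z(\tau\alpha+bz\partial_z\log\mathcal B\phi)$. Hence
\[
\log\mathcal B\phi=\frac\tau b\sum_{k\ge1}h_k^\alpha(\kappa)\frac{z^k}k .
\]
This is the generating function form of the moment--cumulant relation of \cite{BCG}. Its derivative in $\kappa_j$ is the first identity in \eqref{eq:two}.

\subsection{Second-order quantities}

Let $e_1=x_1+x_2$ and $e_2=x_1x_2$, and let $\mathsf N=e_2\,\partial/\partial e_2$ at fixed $e_1$. The next lemma is the simplest case of the rank-one product formula; compare \cite{KMS,Cue}. We give a direct proof.

\begin{lemma}\label{lem:ranktwo}
Let $N\ge2$ and $\phi_N(x)=B_a(x,0,\dots,0)$. Then
\[
B_a(x_1,x_2,0,\dots,0)=\frac{(N\theta)_{\mathsf N}}{(N\theta-\theta)_{\mathsf N}}\big[\phi_N(x_1)\phi_N(x_2)\big].
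\]
\end{lemma}

\begin{proof}
Put $t=N\theta$. In two variables, $P_{\la+(q,q)}=e_2^qP_\la$ and $[t]_{\la+(q,q)}=(t)_q(t-\theta)_q[t+q]_\la$. By \eqref{eq:binom},
\[
\Lambda_t(e_2^qe^{e_1})=(t)_q(t-\theta)_q\,e_2^q\,\big((1-x_1)(1-x_2)\big)^{-t-q}.
\]
The operator $\Lambda^0:x_1^ix_2^j\mapsto(t)_i(t)_jx_1^ix_2^j$ satisfies the same formula with $(t-\theta)_q$ replaced by $(t)_q$. The homogeneous components of the series $e_2^qe^{e_1}$ span the symmetric polynomials. Therefore $\Lambda_t=\Lambda^0\circ(t-\theta)_{\mathsf N}/(t)_{\mathsf N}$. By \eqref{eq:jack}, both $\Lambda_tB_a(x_1,x_2,0,\dots,0)$ and $\Lambda^0[\phi_N(x_1)\phi_N(x_2)]$ equal $\prod_i(1-a_ix_1)^{-\theta}(1-a_ix_2)^{-\theta}$. Since $\Lambda^0$ is injective, the lemma follows.
\end{proof}

First let $\alpha=1$. Choose $a\in\C^N$ with $M_k=h^1_k(\kappa)$ for $k\le N$, and let $\E$ be evaluation at $a$. The map $h^1$ is injective, so Corollary~\ref{cor:det} gives $\kappa_k^N\to\kappa_k$. Since $s\to1/b$, the same corollary gives, coefficientwise,
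\[
\phi_N\to\phi,\qquad
\log\frac{B_a(x_1,x_2,0,\dots,0)}{\phi_N(x_1)\phi_N(x_2)}=-\frac sN\Big(\sum_{k,l}\Pi^1_{kl}\frac{x_1^kx_2^l}{kl}+o(1)\Big).
\]
On the other hand $\theta=\tau_Ns/N\to0$ and $N\theta\to\gamma_1$. So for each integer $q\ge0$,
\[
\frac{(N\theta)_q}{(N\theta-\theta)_q}=1+\theta\sum_{i=0}^{q-1}\frac1{\gamma_1+i}+o(\theta)
=1+\theta\int_0^1\frac{1-t^q}{1-t}\,t^{\gamma_1-1}dt+o(\theta).
\]
The operator $t^{\mathsf N}$ replaces $(x_1,x_2)$ by $(x_1(t),x_2(t))$. By Lemma~\ref{lem:ranktwo}, the logarithm above equals $-\frac sN(\Phi_1+o(1))$. This proves the second identity in \eqref{eq:two} for $\alpha=1$.

For general $\alpha$, put $\sigma=b+\tau\alpha$. Displaying the parameters, the definition of $\mathcal L$ gives
\[
h_k(u,v;\alpha,b,\tau)=\alpha\sigma^kh_k\big(u/\alpha,\,v/\sigma;\,1,\,b/\sigma,\,\tau\alpha/\sigma\big).
\]
Hence $\Pi^\alpha$ is $\sigma/\alpha$ times the matrix $\Pi^1$ computed with $(\kappa/\sigma,b/\sigma,\tau\alpha/\sigma)$ in place of $(\kappa,b,\tau)$. This substitution fixes $\phi$ and turns $\gamma_1$ into $\gamma_\alpha$. The prefactor in \eqref{eq:Phi} becomes $(\sigma/\alpha)(\tau\alpha/\sigma)=\tau$. This completes the proof of \eqref{eq:two}.

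\subsection{The endpoints}

The entries of $A^\alpha$ and $\Pi^\alpha$ are continuous in $\tau\in[0,1]$, so the cases $\tau=0,1$ are limits. It remains to compute the limit as $\tau\to1$.

The first equality in \eqref{eq:rec} and $\langle1\rangle=1$ determine $\langle\cdot\rangle$ order by order in $z$, polynomially in the parameters. When $b=0$, evaluation at the solution of $x=z(\alpha+xR(x))$ satisfies this recursion.

In \eqref{eq:Phi}, substitute $t=e^{-\nu/\gamma_\alpha}$ and let $b\to0$. The measure converges to $e^{-\nu}d\nu/\nu$ and is dominated by $(1+\nu^{-1})e^{-\nu}d\nu$. The logarithm of the ratio of $\phi$'s has coefficients $O(\nu)$, uniformly as $b\to0$, and converges to $-\nu q$, where
\[
q=\frac1\alpha\,\mathsf N\Big(\int_0^{x_1}R+\int_0^{x_2}R\Big)=-\frac{x_1x_2}\alpha\,\frac{R(x_1)-R(x_2)}{x_1-x_2}.
\]
Dominated convergence gives $\Phi_\alpha\to\int_0^\infty(e^{-\nu q}-1)e^{-\nu}d\nu/\nu=-\log(1+q)$, which is \eqref{eq:Phi1}. \qed

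\section{Zeros of multivariate Bessel functions}\label{sec:zero}

In this section $\theta$ and $N\ge2$ are fixed, the case $N=1$ being trivial, and $\gamma=N\theta$. The average $\bE$ and the norms $\|\cdot\|_2$, $\|\cdot\|_\infty$ refer to the uniform probability measure on $S_N$.

\subsection{A parabolic equation on the symmetric group}

For a pair $e=\{i,j\}$, let $\nabla_ef(w)=f(w\sigma_{ij})-f(w)$. The operator $\mathcal G=\theta\sum_e\nabla_e$ generates the random transposition walk. Put $V(w)=\sum_ix_ia_{w(i)}$. Since
\[
\sum_ix_i\D_i=\sum_ix_i\partial_i+\theta\sum_{i<j}(1-\sigma_{ij}),
\]
the function $f_t(w)=\mathcal E\big((a_{w(i)})_i,e^tx\big)$ satisfies
\begin{equation}\label{eq:par}
\partial_tf=\mathcal Gf+e^tVf,\qquad f_{-\infty}=1,\qquad \bE f_0=B_a(x).
\end{equation}

\begin{proposition}\label{prop:par}
Let $\|a\|\|x\|\le c(1+\gamma)$, $T>0$ and $V_t=e^t\mathbf 1_{t\le0}V$. The solution of $\partial_tf=\mathcal Gf+V_tf$ with $f_{-T}=1$ satisfies $\bE f_0\ne0$.
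\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The evolution \eqref{eq:par} from time $-T$ to time $0$ has norm at most $e^{\|V\|_\infty}$ on $L^\infty$. This has two consequences. First, $|B_a(x)|\le e^{N\|a\|\|x\|}$. Second, the quantity $\bE f_0$ of Proposition~\ref{prop:par} converges to $B_a(x)$ as $T\to\infty$, locally uniformly in $x$.

Replace $x$ by $\zeta x$, where $|\zeta|<\zeta_0:=cs/(\|a\|\|x\|)$. Since $B_a(0)=1$, Hurwitz's theorem shows that $B_a(\zeta x)\ne0$ on this disc. There $\log B_a(\zeta x)$ vanishes at $0$ and has real part at most $cNs=c/\hbar$. By Carath\'eodory's inequality, its $d$-th Taylor coefficient has modulus at most $2c\hbar^{-1}\zeta_0^{-d}$.
\end{proof}

\subsection{Two properties of random transpositions}

For $I\subset\{1,\dots,N\}$, let $\mathcal F_I$ be the space of functions of $w|_I$, and let $\bE_I$ be the conditional expectation onto it. If $f\in\mathcal F_I$, then $\nabla_ef\in\mathcal F_{I\cup e}$, and $\nabla_ef=0$ unless $e$ meets $I$.

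\begin{lemma}\label{lem:death}
If $f\in\mathcal F_I$ and $k=|I|$, then
\[
\mathcal Gf=\Big(\theta\sum_{e\subset I}\nabla_e-\theta k(N-k+1)\Big)f+\theta(N-k+1)\sum_{i\in I}\bE_{I\setminus i}f .
\]
\end{lemma}

\begin{proof}
Given $w|_{I\setminus i}$, the value $w(i)$ is uniform on $N-k+1$ possibilities. Hence
$f(w)+\sum_{j\notin I}f(w\sigma_{ij})=(N-k+1)\bE_{I\setminus i}f(w)$. Sum over $i\in I$.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $0\le m<N$ and $\omega=\gamma(m+1)/2$. As self-adjoint operators on $L^2$,
\[
\mathcal G-\omega\sum_{|I|=m}\bE_I\le-\omega .
\]
\end{lemma}

\begin{proof}
Both $\mathcal G\le0$ and $\sum_{|I|=m}\bE_I\ge0$ come from central elements of the group algebra. So they act by scalars on each irreducible representation $\mathsf V_\la$.

The sum of all transpositions acts by the sum of the contents of $\la$ \cite{DS}, which is at most $\sum_i\binom{\la_i}2\le N(\la_1-1)/2$. Thus $\mathcal G\le-\gamma(N-\la_1)/2$ on $\mathsf V_\la$. This settles the case $\la_1<N-m$.

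If $\la_1\ge N-m$, the branching rule shows that the space $\mathsf V'$ of $S_{N-m}$-invariant vectors is nonzero. Its at most $\binom Nm$ translates span $\mathsf V_\la$. Taking traces, $\sum_{|I|=m}\bE_I$ acts by $\binom Nm\dim\mathsf V'/\dim\mathsf V_\la\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:par}}

Put
\[
K=\lfloor N/2\rfloor,\qquad m=\lfloor N/4\rfloor,\qquad \rho=2^{15},\qquad \eta_0=2^{-8}\rho^{-2},
\]
so that $c=\eta_0/(16\rho)$. We will write $f=e^\Psi g$ and show that $g$ stays close to a nonzero constant. Both $\Psi$ and $g$ are sums of components, and we assign each term of their evolution equations to a component. The norms below are locally Lipschitz in $t$, and the differential inequalities hold almost everywhere.

For a component $F_I\in\mathcal F_I$ with $1\le k=|I|\le K$, we always distribute $\mathcal GF_I$ according to Lemma~\ref{lem:death}. The first term goes to the component $I$, and the term with $\bE_{I\setminus i}$ goes to $I\setminus i$. The operator $\sum_{e\subset I}\nabla_e$ generates contractions in $L^2$ and $L^\infty$, and each $\bE_{I\setminus i}$ is a contraction. Consider a sum $\sum_I\rho^{|I|}\|F_I\|$ in either norm, taken over all nonempty $I$ or over all $I$ containing a given point. The contribution of $\mathcal GF_I$ to its derivative, for $I$ in the sum, is at most
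\begin{equation}\label{eq:gain}
-\theta k(N-k+1)(1-\rho^{-1})\rho^k\|F_I\|\le-\frac\gamma4\,k\rho^k\|F_I\|.
\end{equation}
Sets outside the sum contribute nothing to it.

\medskip\noindent\textbf{Step 1. An approximate logarithm.}
We define $\Psi=\sum_{|I|\le K}\Psi_I$, with $\Psi_I\in\mathcal F_I$ and $\Psi_I=0$ at time $-T$, so that
\begin{equation}\label{eq:Psi}
\partial_t\Psi=V_t+\theta\sum_e\big(e^{\nabla_e\Psi}-1\big)-r
\end{equation}
with a small remainder $r$. The term $e^t\mathbf 1_{t\le0}x_ia_{w(i)}$ of $V_t$ goes to the component $\{i\}$. The linear part $\mathcal G\Psi$ is distributed as above. The remaining terms are
\[
\frac\theta{n!}\,\nabla_e\Psi_{I_1}\cdots\nabla_e\Psi_{I_n},\qquad n\ge2,\quad\text{each $I_j$ meeting $e$}.
\]
Such a term goes to the component $U=e\cup I_1\cup\dots\cup I_n$ if $|U|\le K$, and to $r$ otherwise. This defines a finite system of ordinary differential equations for the $\Psi_I$. Set
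\[
\psi_q=\sum_{I\ni q}\rho^{|I|}\|\Psi_I\|_\infty,\qquad
\tilde\psi_q=\sum_{I\ni q}|I|\rho^{|I|}\|\Psi_I\|_\infty,\qquad \eta=\max_q\psi_q .
\]
For every pair $e$ we have
\begin{equation}\label{eq:4eta}
\sum_I\rho^{|I|}\|\nabla_e\Psi_I\|_\infty\le4\eta .
\end{equation}

Suppose that $\eta\le\eta_0$, and note that $\rho^{|U|}\le\rho^2\prod_j\rho^{|I_j|}$. A nonlinear term affects $\psi_q$ only if $q\in e$ or $q\in I_j$ for some $j$. The terms with $q\in e$ contribute at most
\[
\theta N\rho^2(e^{4\eta}-1-4\eta)\le16\gamma\rho^2\eta^2\le\frac\gamma{16}\,\eta .
\]
A set $I$ meets at most $|I|N$ pairs. So the terms with $q\in I_j$ contribute at most
\[
2\theta N\rho^2\,\tilde\psi_q\sum_{n\ge2}\frac{n(4\eta)^{n-1}}{n!}\le16\gamma\rho^2\eta\,\tilde\psi_q\le\frac\gamma{16}\,\tilde\psi_q .
\]
Combine these bounds with \eqref{eq:gain} at a maximizing $q$, where $\tilde\psi_q\ge\eta$. We get
\[
\eta'\le-\frac\gamma8\,\eta+\rho c(1+\gamma)e^t\mathbf 1_{t\le0}.
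\]
It follows that $\eta\le\rho c(1+\gamma)/(1+\gamma/8)\le\eta_0/2$. Hence the solution exists for all $t\ge-T$, the bound $\eta\le\eta_0/2$ persists, and $\eta\to0$ as $t\to\infty$. Every term of $r$ has $|U|>K$, so \eqref{eq:4eta} gives
\begin{equation}\label{eq:r}
\|r\|_\infty\le\rho^{-K-1}\,\theta\binom N2\rho^2\cdot16\eta^2\le8\gamma N\rho^{1-K}\eta^2 .
\end{equation}

\medskip\noindent\textbf{Step 2. The linear equation for the correction.}
By \eqref{eq:Psi}, the function $g=e^{-\Psi}f$ satisfies
\begin{equation}\label{eq:g}
\partial_tg=\mathcal Gg+\theta\sum_e\big(e^{\nabla_e\Psi}-1\big)\nabla_eg+rg,\qquad g_{-T}=1 .
\end{equation}
We write $g=\sum_{|I|\le K}g_I+g_*$, where $g_I\in\mathcal F_I$ and $g_*$ is unrestricted. Initially $g_\emptyset=1$ and the other components vanish. With $\omega$ as in Lemma~\ref{lem:spec}, the terms of \eqref{eq:g} are assigned as follows.
\begin{enumerate}
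\item[(i)] $\mathcal Gg_I$ is distributed as above.
\item[(ii)] For $n\ge1$ and $I,I_1,\dots,I_n$ all meeting $e$, the term $\frac\theta{n!}\nabla_e\Psi_{I_1}\cdots\nabla_e\Psi_{I_n}\nabla_eg_I$ goes to $U=e\cup I\cup I_1\cup\dots\cup I_n$ if $|U|\le K$, and to $*$ otherwise.
\item[(iii)] $\big(\mathcal G-\omega\sum_{|I|=m}\bE_I\big)g_*$ goes to $*$, and $\omega\bE_Ig_*$ goes to $I$ for each $|I|=m$.
\item[(iv)] $\theta\sum_e(e^{\nabla_e\Psi}-1)\nabla_eg_*$ and $rg$ go to $*$.
\end{enumerate}
This linear system has a global solution. The sum of its components solves \eqref{eq:g}, and so equals $g$. Put
\[
\varpi=\frac{\rho^K}N,\qquad
\mathcal N=\sum_{I\ne\emptyset}\rho^{|I|}\|g_I\|_2+\varpi\|g_*\|_2 .
\]
For $N\ge2$ we have $K-m\ge N/5$, so $\rho^{K-m}\ge8^N\ge4N2^N$. Therefore
\begin{equation}\label{eq:varpi}
4\cdot2^N\rho^m\le\varpi\le\rho^K .
\end{equation}
In particular all the weights are at least $1$, and $\|g-g_\emptyset\|_2\le\mathcal N$.

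We estimate the contributions to $\mathcal N'$. In (ii), the weight of the receiving component is at most $\rho^{|U|}$ by \eqref{eq:varpi}. So for a fixed $I$ of size $k$, these terms contribute at most
\[
2\theta kN\rho^2(e^{4\eta}-1)\rho^k\|g_I\|_2\le\frac\gamma{16}\,k\rho^k\|g_I\|_2 .
\]
With \eqref{eq:gain}, the total for (i) and (ii) is at most $-\frac{3\gamma}{16}\sum_{I\ne\emptyset}\rho^{|I|}\|g_I\|_2$.

By Lemma~\ref{lem:spec} and \eqref{eq:varpi}, (iii) contributes at most
\[
(-\omega\varpi+\omega2^N\rho^m)\|g_*\|_2\le-\tfrac34\,\omega\varpi\|g_*\|_2 .
\]
The first term of (iv) contributes at most $8\gamma N\eta\,\varpi\|g_*\|_2\le\frac14\omega\varpi\|g_*\|_2$, because $\omega\ge\gamma N/8$. By \eqref{eq:r}, the second contributes at most $8\gamma\rho\eta^2(|g_\emptyset|+\mathcal N)$. Since $\omega\ge\gamma/2$, we conclude that
\begin{equation}\label{eq:N}
\mathcal N'\le-\frac{3\gamma}{16}\,\mathcal N+8\gamma\rho\eta^2\big(|g_\emptyset|+\mathcal N\big).
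\end{equation}
The constant $g_\emptyset$ receives only the terms $\gamma\bE g_{\{i\}}$ and, when $m=0$, the term $\frac\gamma2\bE g_*$. In the latter case $N\le3$ and $\varpi\ge\rho/3$. Thus
\begin{equation}\label{eq:g0}
|g_\emptyset'|\le2\gamma\mathcal N/\rho .
\end{equation}

\medskip\noindent\textbf{Step 3. Nonvanishing.}
Whenever $\frac14\le\mathcal N/|g_\emptyset|\le1$, the bounds \eqref{eq:N} and \eqref{eq:g0} give
\[
\Big(\log\frac{\mathcal N}{|g_\emptyset|}\Big)'\le\gamma\Big(-\frac3{16}+40\rho\eta^2+\frac2\rho\Big)<0 .
\]
The ratio starts at $0$, so $\mathcal N\le|g_\emptyset|/4$ as long as $g_\emptyset\ne0$. But then \eqref{eq:g0} prevents $g_\emptyset$ from reaching $0$ in finite time. Both properties therefore hold for all $t$.

Finally, $\|\Psi-\Psi_\emptyset\|_\infty\le N\eta\to0$. So for large $t$,
\[
\big|e^{-\Psi_\emptyset}\bE f_t-g_\emptyset\big|\le(e^{N\eta}-1)\|g\|_2+\mathcal N<|g_\emptyset| ,
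\]
and $\bE f_t\ne0$. Since $V_t=0$ for $t>0$, we have $\bE f_0=\bE f_t\ne0$. \qed

\section{Convergence in distribution}\label{sec:levy}

The map $h^{N,N}$ is triangular and polynomial. Let $\chi^N$ be its inverse. Each coordinate of $\chi^N$ is defined for large $N$ and is a polynomial with convergent coefficients. For $a\in\R^N$, let $\Pi(a)$ be the matrix $\Pi^1$ evaluated at $\kappa=\chi^N(M)$, where $M=(M_k)_{k\ge1}$. We extend $y\in\R^D$ by zeros.

\begin{lemma}\label{lem:point}
For fixed $y\in\R^D$, $\|x(y)\|=O(\hbar^{1/(2D)})$.
\end{lemma}

\begin{proof}
By Newton's identities, $\prod_j(1-x_jz)$ is the Taylor polynomial of degree $N$ of $e^{-Q(z)}$, where $Q(z)=\ii N\sqrt\hbar\sum_ky_kz^k$. Let $\varrho=\delta\hbar^{-1/(2D)}$. If $\delta=\delta(y)>0$ is small, then $|Q|\le N/4$ on $|z|\le3\varrho$. By Cauchy's estimates, on $|z|\le\varrho$ the Taylor remainder is at most
\[
\tfrac12e^{N/4}3^{-N}<e^{-N/4}\le|e^{-Q(z)}| .
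\]
So the polynomial has no zeros in this disc, and $\|x(y)\|\le1/\varrho$.
\end{proof}

\begin{lemma}\label{lem:asym}
Fix $y\in\R^D$. Uniformly over $a$ in the support of the law of the $N$-th system,
\[
\log B_a(x(y))=\ii\hbar^{-1/2}\,y\cdot\chi^N(M)+\tfrac12\,y^{\mathsf T}\Pi(a)y+o(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bdd} and a diagonal argument, it suffices to treat a sequence of points $a$ along which every $M_k$ converges. We have $\|a/s\|\le(NM_{8D})^{1/(8D)}=O(\hbar^{-1/(8D)})$. By Lemma~\ref{lem:point},
\[
\frac{\|a\|\|x(y)\|}{cs}\le\hbar^{1/(3D)}\qquad\text{for large $N$.}
\]
By Theorem~\ref{thm:zero}, the Taylor series of $\log B_a$ converges at $x(y)$, and its terms of degree greater than $3D$ contribute $O(\hbar^{1/(3D)})$.

The terms of degree at most $3D$ are given by \eqref{eq:W} for the point mass at $a$, with $\ii y$ in place of $y$. By Corollary~\ref{cor:det}, their nonlinear part is $\frac12y^{\mathsf T}\Pi(a)y+o(1)$. By \eqref{eq:mean}, $M_k=h_k^{N,N}(\kappa^N)+O(\hbar)$. Hence $\kappa_k^N=\chi^N_k(M)+O(\hbar)$, which gives the linear part.
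\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
Relate the two centerings by $m^N=h^{N,N}(\bar\kappa^N)$, and let $\kappa=\lim\bar\kappa^N$. Put
\[
Z^N=\hbar^{-1/2}\big(\chi^N(M)-\bar\kappa^N\big),\qquad g_N(y)=\E e^{\ii y\cdot Z^N}.
\]
Taylor expansion of $h^{N,N}$ and $\chi^N$ shows that (a) holds with limit $X$ if and only if $Z^N$ converges in distribution to $Z=(A^1)^{-1}X$. Each entry of $\Pi(a)$ is bounded by \eqref{eq:bdd}, so Lemma~\ref{lem:asym} gives
\begin{equation}\label{eq:XiN}
\Xi_N(y)=\E\Big[e^{\ii y\cdot Z^N}e^{\frac12y^{\mathsf T}\Pi(a)y}\Big]+o(1).
\end{equation}

If (a) holds, each coordinate of $Z^N$ is tight. The same is true under (b). Indeed, \eqref{eq:XiN} then gives, for $\|y\|\le1$,
\[
\limsup_N|1-g_N(y)|\le|1-\Xi(y)|+C\|y\|^2 .
\]
The right side tends to $0$ with $y$. Tightness follows from Fatou's lemma and the usual truncation inequality for characteristic functions.

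In either case, therefore, $\chi^N(M)\to\kappa$ and $\Pi(a)\to\Pi^1$ in probability. Now \eqref{eq:XiN} becomes $\Xi_N(y)=e^{y^{\mathsf T}\Pi^1y/2}g_N(y)+o(1)$. L\'evy's continuity theorem proves that (a) and (b) are equivalent, with
\begin{equation}\label{eq:Xi}
\Xi(y)=e^{\frac12y^{\mathsf T}\Pi^1y}\;\E e^{\ii y\cdot(A^1)^{-1}X}.
\end{equation}
This also proves the assertion about Gaussian limits.

For the lower levels, condition on the top row. Consider any deterministic sequence of top rows with $M\to h^1(\kappa)$. By Corollary~\ref{cor:det}, \eqref{eq:mean} and \eqref{eq:cum}, the vectors $\hbar^{-1/2}\big(M^{(n)}-h^{N,n}(\chi^N(M))\big)$ converge jointly to $A^\alpha\mathcal W_\alpha$. Here $\mathcal W$ is a centered Gaussian family with covariance $\Pi^{\max(\alpha,\alpha')}-\Pi^1$. For the random top row, $M\to h^1(\kappa)$ in probability. So the conditional characteristic functions converge in probability to this deterministic limit. Hence, jointly in the levels,
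\begin{equation}\label{eq:multi}
\hbar^{-1/2}\big(M^{(n)}-h^{N,n}(\bar\kappa^N)\big)\ \Longrightarrow\ A^\alpha(Z+\mathcal W_\alpha),
\end{equation}
with $\mathcal W$ independent of $Z$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{$\beta$-addition at every temperature}

The $\beta$-sum of two systems is the system whose BGF is the product of their BGFs.

\begin{theorem}
If two sequences of systems satisfy the conditions of Theorem~\ref{thm:mom}, then so does their $\beta$-sum, and the limits $\kappa_\la$ add. If all three systems are probability measures satisfying \eqref{eq:bdd}, then convergence in distribution also passes from the summands to the sum. In both senses, Gaussian fluctuations are preserved, jointly at all macroscopic levels.
\end{theorem}

\begin{proof}
The coefficients $c_\la$ add. If the centerings $\bar\kappa^N$ are added, the functions $\Xi_N$ multiply. Apply Theorems~\ref{thm:mom} and \ref{thm:levy}.
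\end{proof}

For example, the Gaussian $\beta$-ensemble with $\log G_N=sp_2/2$ has $R(x)=x$ and all $K_r=0$. Evaluating \eqref{eq:Phi} by the beta integral gives
\[
\Phi_\alpha(x_1,x_2)=\sum_{j\ge1}\frac{(x_1x_2)^j}{j\,\alpha\prod_{i=1}^{j-1}(\tau\alpha+ib)} .
\]
This interpolates between $(e^{x_1x_2}-1)/\alpha$ at $\tau=0$ and $-\log(1-x_1x_2/\alpha)$ at $\tau=1$.

\subsection{Corners of a deterministic spectrum}

\begin{theorem}
Let the top rows be deterministic, with $\|a\|\le s$ and every $M_k$ convergent. For $f\in C^1[-1,1]$, let $F^{(n)}_f=\sum_if(a_i^{(n)}/s)$. Then the variables
\[
(N\sqrt\hbar)^{-1}\big(F_f^{(n)}-\E F^{(n)}_f\big),\qquad n/N\to\alpha\in(0,1],
\]
converge jointly to a centered Gaussian family. For polynomial $f$, the covariance is given by \eqref{eq:cov} with $K_2=-\Phi_1$.
\end{theorem}

\begin{proof}
For polynomials, use Corollary~\ref{cor:det} and Theorems~\ref{thm:mom} and \ref{thm:cov}. Polynomials are dense in $C^1$, so it suffices to prove
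\begin{equation}\label{eq:var}
\Var F_f^{(n)}\le\|f'\|_\infty^2\sum_{j=n+1}^N\frac1{1+j\theta}\le\frac Nn\,\|f'\|_\infty^2\,N^2\hbar .
\end{equation}
Divide all particles by $s$. By continuity we may assume that the top row has distinct entries.

Consider one step, from $a\in[-1,1]^j$ to $a'$, with Dirichlet weights $w$. The $a'_l$ are the eigenvalues of the compression of $\operatorname{diag}(a)$ to the hyperplane orthogonal to $(\sqrt{w_i})_i$. The orthonormal eigenvectors are $U_{li}=\epsilon_l\sqrt{w_i}/(a'_l-a_i)$, where the $\epsilon_l>0$ are normalizing constants. Differentiating $\sum_iw_i/(a'_l-a_i)=0$ gives
\[
\frac{\partial a'_l}{\partial a_i}=U_{li}^2,\qquad \sqrt{w_i}\,\frac{\partial a'_l}{\partial w_i}=\epsilon_lU_{li}.
\]
Moreover $\sum_iU_{li}a_i\sqrt{w_i}=-\epsilon_l$. By Parseval's identity, $\sum_l\epsilon_l^2=\sum_iw_ia_i^2-(\sum_iw_ia_i)^2$, and the mean of this quantity is at most $j\theta/(1+j\theta)$.

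Let $F_j=\E[F_f^{(n)}\mid a^{(j)}]$. Since $\sum_lU_{li}^2\le1$, induction on $j$ shows that all partial derivatives of $F_j$ are bounded by $\|f'\|_\infty$. Consequently
\[
\sum_iw_i\big(\partial_{w_i}F_{j-1}(a')\big)^2\le\|f'\|_\infty^2\sum_l\epsilon_l^2 .
\]
The Wright--Fisher diffusion has spectral gap $j\theta$ \cite{Shi}. This gives the Poincar\'e inequality $\Var g\le(j\theta)^{-1}\E\sum_iw_i(\partial_{w_i}g)^2$ for functions $g$ that are Lipschitz in $\sqrt w$. Hence $\Var(F_{j-1}\mid a^{(j)})\le\|f'\|_\infty^2/(1+j\theta)$. Summing these martingale increments proves \eqref{eq:var}.
\end{proof}

\end{document}
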